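# Strong stability preserving explicit linear multistep methods of arbitrary order with variable step size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadjimichael, Ketcheson, Lóczi and Németh constructed strong stability preserving (SSP) linear multistep methods with variable step size of orders two and three. They also showed that formulae of order $p$ exist once the number of steps exceeds $p^3K_1K_2/2$, where $K_1,K_2$ bound the step-size ratios. We show that $\frac5{28}(p+3)^2K_1K_2$ steps suffice, and that this constant is within $3.3\%$ of the best possible. We determine the large-$p$ asymptotics of the required number of steps and of the optimal SSP coefficient, and give an attained upper bound on that coefficient for every order. We also prove that whenever a fixed-step-size SSP method exists, so does a convergent adaptive one with the same order, number of steps and asymptotic step size. No assumption is made on how fast the forward Euler step size varies.

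## 1 Introduction

Explicit SSP linear multistep methods (LMMs) with a fixed step size were analyzed by Lenferink [L] and optimized numerically by Ketcheson [K]. Németh and Ketcheson [NK] proved by duality that they exist for every order. Sand [Sa] had earlier obtained implicit methods of every order, with exponentially many steps.

The variable step-size theory is due to Hadjimichael, Ketcheson, Lóczi and Németh [HKLN]. Their Theorem 2 bounds the SSP coefficient by $(\Omega-p)/(\Omega-1)$, where $\Omega$ is the time spanned by the formula in units of the current step. Their Theorem 5 gives $k$-step formulae of order $p$ for $k>p^3K_1K_2/2$. Their Theorems 6, 7 and 10 give complete methods of orders two and three. The third-order methods assume that the forward Euler step size $h_{\rm FE}$ changes slowly, and higher orders are left open. Mohammadi, Arévalo and Führer [MAF] later gave a polynomial formulation of adaptive SSP methods of any order. We know of no previous guarantee, beyond order two, that covers arbitrary variation of $h_{\rm FE}$.

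This paper contains:

- the exact maximum of the SSP coefficient for given $p$ and $\Omega$ (Theorem 1);
- a lower bound on the SSP coefficient, giving existence with $\frac5{28}(p+3)^2K_1K_2$ steps (Theorem 2);
- the asymptotics of the optimal SSP coefficient and of the least number of steps (Theorem 3);
- a comparison principle for step-size sequences (Theorem 4);
- adaptive methods of every order, with proofs of monotonicity and convergence (Theorems 5–6).

The dual description in Lemma 1, and its proof by moving roots, follow [NK]. Theorem 1 uses Stieltjes' equilibrium equations [Sz, §6.7] and an argument of Chebyshev–Markov type [KS]. Quadrature ideas were applied to one-step SSP methods by Ait-Haddou [A]. The exponent 2 in Theorem 2 parallels Wilson's theorem [Wi] that non-negative equidistant quadrature of degree $n$ needs on the order of $n^2$ nodes. Theorem 3 uses Levitan's periodization of entire functions [B] and standard tools of weighted approximation [ST].

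Section 2 fixes the setting, and Section 3 states the results on single formulae. Section 4 treats the choice of step size, and Section 5 convergence. The longer proofs are collected in Sections 7 and 8.

## 2 SSP linear multistep methods

The solution of $u'=f(u)$, $u(t_0)=u_0$, is approximated at the times $t_n=t_{n-1}+h_n$ by a *formula*
$$u_n=\sum_{j=1}^k\bigl(\alpha_ju_{n-j}+h_n\beta_jf(u_{n-j})\bigr),\tag{1}$$
whose coefficients may depend on $n$. We count backwards from $t_n$, opposite to the convention of [HKLN], and put
$$x_j=\frac{t_n-t_{n-j}}{h_n},\qquad \omega_j=x_j-x_{j-1}=\frac{h_{n-j+1}}{h_n},\qquad \Omega=x_k .$$
Thus $x_0=0$ and $x_1=1$. The *nodes* $x_1,\dots,x_k$ form the *mesh* $x$, of *length* $\Omega$. The formula has order $p$ if
$$q(0)=\sum_{j=1}^k\bigl(\alpha_jq(x_j)-\beta_jq'(x_j)\bigr)\quad\text{for all polynomials $q$ of degree at most }p.\tag{2}$$

### 2.1 Strong stability preservation

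Let $\|\cdot\|$ be a convex functional with $\|u+hf(u)\|\le\|u\|$ for $0\le h\le h_{\rm FE}(u)$, where $h_{\rm FE}(u)>0$. By convexity,
$$\|u_n\|\le\max_{1\le j\le k}\|u_{n-j}\|\tag{3}$$
holds whenever $0\le h_n\beta_j\le\alpha_jh_{\rm FE}(u_{n-j})$ for all $j$ [HKLN, Theorem 1].

Given weights $d_j>0$, consider the largest $r>0$ for which some formula of order $p$ satisfies
$$0\le r\beta_j\le d_j\alpha_j\qquad(1\le j\le k),\tag{4}$$
and take the value $0$ if there is no such $r$. For $d_j=1$ this is the optimal SSP coefficient $\mathcal C_p(x)$. For $d_j=\omega_j$ we call it the *local coefficient* $\widehat{\mathcal C}_p(x)$. In that case (4) implies (3) provided that
$$h_{n-j+1}\le r\,h_{\rm FE}(u_{n-j})\qquad(1\le j\le k).\tag{5}$$
So each step is limited only by the solution value from which it starts. On the uniform mesh both coefficients equal the fixed-step-size optimum $\mathcal C_{k,p}$.

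### 2.2 Optimal formulae and duality

A *certificate of level* $r\ge0$ is a real polynomial $q\not\equiv0$ of degree at most $p$ such that
$$q(0)=0,\qquad q\ge0\ \text{ on }[0,\Omega],\qquad d_jq'(x_j)\le r\,q(x_j)\quad(1\le j\le k).$$

**Lemma 1.** *The coefficient defined by (4) is at most $r$ if and only if a certificate of level $r$ exists.*

The certificate $q(x)=x$ shows that both coefficients are at most $1$. A positive optimum is attained, because (2) and (4) confine $\alpha,\beta$ to a compact set when $r$ is bounded away from zero.

### 2.3 Hermite formulae

Select nodes $y_1<\dots<y_N$ with multiplicities $e_1=\dots=e_{N-1}=2$ and $e_N\in\{1,2\}$, where $\sum e_i=p+1$. Evaluating the Hermite interpolant at $0$ gives a formula of order $p$. Put $W_i=\prod_{l\ne i}\bigl(y_l/(y_l-y_i)\bigr)^{e_l}>0$. The coefficients at a double node $y_i$ are given by
$$\beta=y_iW_i,\qquad \frac\alpha\beta=\frac1{y_i}+\sum_{l\ne i}\frac{e_l}{y_i-y_l}.\tag{6}$$
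At a simple node they are $\alpha=W_N$ and $\beta=0$.

## 3 Existence and optimality of SSP formulae

### 3.1 A sharp upper bound on the SSP coefficient

Let $p\ge2$, $m=\lfloor p/2\rfloor$ and $e=p+1-2m$. For $r\ge0$, let $0<\xi_1<\dots<\xi_m<\Omega$ solve
$$\frac1{\xi_i}+\sum_{l\ne i}\frac2{\xi_i-\xi_l}-\frac e{\Omega-\xi_i}=r\qquad(1\le i\le m).\tag{7}$$
The solution is unique, and $\xi_1$ decreases strictly to $0$ as $r\to\infty$ (see Section 7.2). For $r=0$ we have $\xi_1=\zeta_p\Omega$, where $\zeta_p$ is the smallest zero of the $m$th orthogonal polynomial for the weight $(1-x)^{e-1}$ on $[0,1]$.

If $\Omega>1/\zeta_p$, let $r_p(\Omega)$ be the value of $r$ for which $\xi_1=1$. Otherwise put $r_p(\Omega)=0$. Let $\ell_p$ be the smallest zero of the Laguerre polynomial $L_{\lceil p/2\rceil}$. It satisfies $\ell_p\le3/(p+1)$ [Sz, §6.31].

**Theorem 1.** *Let $p\ge2$. Every mesh of length $\Omega$ satisfies*
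$$\mathcal C_p(x)\le\min\bigl(r_p(\Omega),\ell_p\bigr).$$
*For every $\Omega>1$ and $k\ge m+2$, equality holds for some $k$-step mesh of length $\Omega$.*

**Remark 1.** For $\Omega>p$, equation (7) with $i=1$ gives $r_p(\Omega)\le(\Omega-p)/(\Omega-1)$, strictly if $p\ge4$. So the bound of [HKLN] is then never attained beyond order three. For example, order four requires $\Omega>3+\sqrt3$, and order five requires $\Omega>4+\sqrt6$.

### 3.2 Existence of higher-order formulae

Fix $K_1,K_2\ge1$. A finite or infinite mesh is *admissible* if $1/K_1\le\omega_j\le K_2$ for all $j$.

**Theorem 2.** *Let $p\ge3$, and let $x$ be any mesh with $\omega_j\le K_2$ for all $j$. Then*
$$\mathcal C_p(x)\ge\frac{14}{5K_2(p+4)}-\frac{p+4}{2\Omega}.$$
*Moreover, $\mathcal C_p(x)>0$ if $\Omega\ge\frac5{28}(p+3)^2K_2$. In particular, every admissible mesh with*
$$k\ge\tfrac5{28}(p+3)^2K_1K_2$$
*carries a formula of order $p$ with positive SSP coefficient.*

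### 3.3 Asymptotics for large order

Let $\mathcal C^-_{k,p}$ be the infimum of $\mathcal C_p(x)$ over admissible $k$-step meshes. Let $k^*(p)$ be the least $k$ for which $\mathcal C_p(x)>0$ on all of them. The case $K_1=K_2=1$ is that of a fixed step size.

Both quantities are governed by one constant. Define $\tau=\tau(K_1,K_2)$ as the infimum of all $\sigma>0$ for which there are an infinite admissible mesh and a real entire function $Q\not\equiv0$ such that:

- $Q(z^2)$ has exponential type at most $2\sigma$;
- $Q$ is bounded and non-negative on $[0,\infty)$, and $Q(0)=0$;
- $Q'(x_j)\le0$ for all $j\ge1$.

Write $\mathrm j_\nu$ for the first positive zero of the Bessel function $J_\nu$.

**Theorem 3.** *(a) If $p\to\infty$ and $k/(K_1p^2)\to\kappa\in(0,\infty)$, then*
$$p\,\mathcal C^-_{k,p}\longrightarrow\gamma(\kappa):=\begin{cases}0,&\tau\sqrt\kappa\le1,\\ 2(\tau\sqrt\kappa-1)/\kappa,&1\le\tau\sqrt\kappa\le2,\\ \tau^2/2,&\tau\sqrt\kappa\ge2.\end{cases}$$

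*(b) $k^*(p)/p^2\to K_1/\tau^2$ as $p\to\infty$.*

*(c) $\dfrac{28}{5K_2}\le\tau^2\le\dfrac{\mathrm j_2^2}{K_2}<\dfrac{27}{K_2}$, and $\tau<\mathrm j_0$.*

**Remark 2.** By (b) and (c), the bound on $k$ in Theorem 2 has the right order in each of $p$, $K_1$ and $K_2$. For a fixed step size,
$$0.1729<\mathrm j_0^{-2}<\lim_{p\to\infty}\frac{k^*(p)}{p^2}\le\frac5{28}<0.1786 .$$
Since $1/\zeta_p\sim p^2/\mathrm j_0^2$ [Sz, Theorem 8.1.2], the necessary condition in Theorem 1 is not asymptotically sufficient on uniform meshes.

### 3.4 A comparison principle

**Theorem 4.** *Let $x$ and $y$ be $k$-step meshes such that $\omega_j(x)/\omega_j(y)$ is non-decreasing in $j$. Then $\widehat{\mathcal C}_p(x)\ge\widehat{\mathcal C}_p(y)$.*

In particular, if the step sizes do not increase with time, the local coefficient is at least $\mathcal C_{k,p}$, however abruptly they fall.

## 4 Step-size selection and asymptotic behavior of the step sizes

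Theorem 4 shows that only the growth of the step size needs to be limited. Fix $k$ and $p$ with $\mathcal C_{k,p}>0$. For $\eta\ge1$, let $\Gamma(\eta)$ be the local coefficient of the geometric mesh $\omega_j=\eta^{1-j}$. The function $\Gamma$ is non-increasing and right-continuous (Section 8), with $\Gamma(1)=\mathcal C_{k,p}$. It is therefore positive near $1$.

Choose growth factors $\eta_1\ge\eta_2\ge\dots\ge1$ with $\Gamma(\eta_1)>0$, and call their limit $\eta$. Put $c_n=\Gamma(\eta_{\max(n-k,1)})$, take $0<h_1\le c_1h_{\rm FE}(u_0)$, and set
$$h_n=\min\bigl(\eta_nh_{n-1},\ c_nh_{\rm FE}(u_{n-1})\bigr)\qquad(n\ge2).\tag{8}$$

**Theorem 5.** *Let the step sizes be given by (8), with arbitrary positive values $h_{\rm FE}(u_n)$.*

*(a) For every $n\ge k$ there is a $k$-step formula of order $p$ with*
$$0\le c_n\beta_j\le\omega_j\alpha_j\qquad(1\le j\le k),\tag{9}$$
*and every such formula satisfies (3).*

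*(b) If $0<\mu^-\le h_{\rm FE}(u_n)\le\mu^+$ for all $n$ and $\prod\eta_n=\infty$, then*
$$\Gamma(\eta)\mu^-\le\liminf_{n\to\infty}h_n\le\limsup_{n\to\infty}h_n\le\Gamma(\eta)\mu^+ .$$

No step is ever rejected. The coefficients solve the linear feasibility problem (2), (9), whose size does not depend on the differential equation.

With $\eta_n=1+\varepsilon/n$ and small $\varepsilon>0$, the factor in (b) is exactly $\mathcal C_{k,p}$. This extends the conclusions of [HKLN, Theorems 6–7] to all $k$ and $p$, with no hypothesis on the ratios $h_{\rm FE}(u_n)/h_{\rm FE}(u_{n+1})$. A constant $\eta_n=\eta>1$ lets the step size recover faster after a drop, at the price of the factor $\Gamma(\eta)$.

### 4.1 Two methods in closed form

The linear program can be avoided by using (6) with a fixed set of indices. Under the hypothesis of Theorem 4, inequality (14) below, with $b=0$, gives
$$\frac{\omega_j(x)}{x_j-x_l}\ge\frac{\omega_j(y)}{y_j-y_l}\qquad(0\le l\le k,\ l\ne j).$$
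So each ratio $\omega_j\alpha_j/\beta_j$ obeys the comparison principle separately. Theorems 5 and 6 then hold for this formula, with $\Gamma(\eta)$ replaced by the least of these ratios on the geometric mesh. Two examples are:

- order four, with double nodes $x_1,x_5$ and simple node $x_8$, for which $\Gamma(1)=5/14$;
- order five, with double nodes $x_1,x_5,x_{10}$, for which $\Gamma(1)=5/18$.

## 5 Stability and convergence

The methods are zero-stable, since the $\alpha_j$ are non-negative and sum to one. Convergence needs no lower bound on the step sizes or on their ratios.

**Theorem 6.** *Let $f$ have Lipschitz constant $\Lambda$ in a norm $|\cdot|$, and let $u\in C^{p+1}$. Apply the method (8)–(9), and put $h=\max h_n$ and $e_n=u_n-u(t_n)$. Then*
$$|e_n|\le e^{\Lambda(t_n-t_0)/c_1}\Bigl(\max_{j<k}|e_j|+M(t_n-t_0)h^p\Bigr),\qquad M=\frac{k^p}{p!}\Bigl(1+\frac1{c_1}\Bigr)\max|u^{(p+1)}|.$$

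*Proof.* Put $X_j=t_n-t_{n-j}\le kh$. By (9), $h_n\beta_j\le\alpha_jX_j/c_1$. Taylor expansion at $t_n$ and (2) bound the local error by $Mh^p\sum_j\alpha_jX_j$. Hence
$$|e_n|\le\sum_{j=1}^k\alpha_j\Bigl(e^{\Lambda X_j/c_1}|e_{n-j}|+Mh^pX_j\Bigr),$$
and the claim follows by induction. ∎

Since $c_n\le1$, forward Euler steps of the sizes (8) give monotone starting values. Their error is $O(h^p)$ if $h_1\le h^{p/2}$.

## 6 Conclusions

Order $p$ costs about $K_1p^2/\tau^2$ steps. From four times that number on, the SSP coefficient on the worst admissible mesh is about $\tau^2/(2p)$. Adaptivity requires no more steps than a fixed step size does.

Two questions remain. The constant $\tau$ is characterized and enclosed here, but not evaluated in closed form. Also, the rule (8) reaches the fixed-step-size optimum only asymptotically, and we do not claim that it takes the largest possible step at each $n$.

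## 7 The proofs of the results in Sections 2 and 3

### 7.1 The proof of Lemma 1

By Farkas' lemma, (2) and (4) have no solution at a level $s>0$ if and only if some $q$ of degree at most $p$ satisfies
$$q(0)<0,\qquad q(x_j)\ge0,\qquad d_jq'(x_j)\le s\,q(x_j)\quad(1\le j\le k).\tag{10}$$

Let $q=x^\nu\tilde q$ be a certificate of level $r$, with $\tilde q(0)>0$, and let $s>r$. For small $\varepsilon>0$, the polynomial $(x-\varepsilon)\tilde q$ satisfies (10). Indeed, where $q(x_j)>0$ the logarithmic derivative rises by at most $O(\varepsilon)$, and where $q(x_j)=0$ the derivative keeps its sign. So the coefficient is at most $r$.

Conversely, let the coefficient be at most $r$, let $s>r$, and take $q$ as in (10). Then $q-q(0)$ vanishes at $0$, is positive at the nodes, and still satisfies the last condition in (10). Each interval $(x_j,x_{j+1})$ with $j\ge1$ contains an even number of its roots. Move these roots to $x_j$, and divide out the roots in $(0,x_1)$. At each node, these operations either create a multiple root or do not increase the logarithmic derivative. The result is a certificate of level $s$. Normalize it and let $s\downarrow r$ along a convergent subsequence. ∎

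### 7.2 The proof of Theorem 1

**Step 1.** The equations (7) describe the critical points of
$$\sum_i\bigl(\log\xi_i+e\log(\Omega-\xi_i)-r\xi_i\bigr)+2\sum_{i<l}\log(\xi_l-\xi_i).$$
This function is strictly concave and tends to $-\infty$ at the boundary. So the solution is unique, and it is smooth in $(r,\Omega)$.

The negative Hessian is strictly diagonally dominant with negative off-diagonal entries, so its inverse is entrywise positive. Hence $\partial\xi_1/\partial r<0$. Also $\xi_1<1/r$ by (7). It follows that $r_p$ is well defined and continuous.

**Step 2.** Let $r=r_p(\Omega)$, so that $\xi_1\le1$. Choose $q\not\equiv0$ of degree at most $p$ with the following $p$ properties: $q$ vanishes to order $e$ at $\Omega$, and $g=rq-q'$ vanishes at $\xi_1$ and doubly at $\xi_2,\dots,\xi_m$.

By (6) and (7), the Hermite formula on $\xi_1,\dots,\xi_m,\Omega$ has $\alpha=r\beta$ at each $\xi_i$. Applying it to $q$ gives $q(0)=0$.

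Put $v=e^{-rx}q$, so that $v'=-e^{-rx}g$. We already know $2m+e-2=p-1$ zeros of $g$, counting $e-1$ at $\Omega$. If $r=0$, then $\deg g\le p-1$ and there are no others. If $r>0$, Rolle's theorem gives the remaining zero in $(\Omega,\infty)$.

After a change of sign, therefore, $g\le0$ on $[0,\xi_1]$ and $g\ge0$ on $[\xi_1,\Omega]$. As $v(0)=v(\Omega)=0$, we get $v\ge0$ on $[0,\Omega]$. Thus $q$ is a certificate of level $r$.

**Step 3.** Let $r=\ell_p$ and $n=\lceil p/2\rceil$. Put
$$g(x)=\frac{L_n(rx)^2}{x-1},\qquad q(x)=\int_0^\infty e^{-ry}g(x+y)\,dy .$$
Then $q$ is a polynomial of degree $2n-1\le p$ with $rq-q'=g$, and $q(0)=0$ by orthogonality. The function $e^{-rx}q$ increases on $[0,1]$ and then decreases to $0$. So $q$ is a certificate of level $\ell_p$.

**Step 4.** For sharpness we may assume $\Omega>1/\zeta_p$. Unused nodes can be added freely. For even $p$, the Hermite formula of Step 2 has SSP coefficient $r_p(\Omega)$.

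For odd $p$, let $y_1,\dots,y_{m+1}$ be the zeros of $L_{m+1}$ divided by $\ell_p$. By the Laguerre differential equation, all the ratios (6) at these nodes equal $\ell_p$. This settles the case $\Omega\ge y_{m+1}$.

For $\Omega<y_{m+1}$ we use the formula of Step 2, and must show that its ratio at the node $\Omega$ is at least $r_p(\Omega)$. The difference of the two is continuous in $\Omega$ and positive at $\Omega=1/\zeta_p$. If it vanished, all $m+1$ ratios would have a common value $r>0$. By strict concavity, as in Step 1, the nodes would be the zeros of $L_{m+1}$ divided by $r$. Then $\xi_1=1$ would force $\Omega=y_{m+1}$, a contradiction. ∎

### 7.3 The proof of Theorem 2

**Lemma 2.** *Let $m\ge2$, $b\ge0$, $w=(1-z)^b$ and $h=\dfrac{7}{5(m+1)(m+b+1)}$. Let $0=z_0<z_1<\dots<z_k=1$ have gaps at most $h$. If $g\not\equiv0$ has degree at most $2m-1$ and $g(z_j)\ge0$ for $1\le j\le k$, then $\int_0^1wg>0$.*

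*Proof.* **Step 1.** Since $k\ge1/h\ge2m$, such polynomials form a pointed polyhedral cone. Its extreme rays have $2m-1$ simple zeros among $z_1,\dots,z_k$. An even number of zeros lies between any two points where $g>0$ (Gale's evenness condition). So the extreme rays are spanned by $(z-z_1)\Pi$ or $(1-z)\Pi$, where
$$\Pi=\prod_{i=1}^{m-1}\bigl((z-a_i)^2-y_i^2\bigr),\qquad 0<y_i\le h/2,$$
and the intervals $[a_i-y_i,a_i+y_i]$ are disjoint. Also $z-z_1$ is a non-negative combination of $z-h$ and $1-z$. It therefore suffices to prove $\int w\ell\,\Pi>0$ for $\ell=z-h$ and for $\ell=1-z$.

Put $A=\prod(z-a_i)$ and $t_i=y_i^2/(z-a_i)^2$. At most one $t_i$ exceeds $1$, so $\prod(1-t_i)\ge1-\sum t_i$. Hence
$$\Pi\ge A^2-\tfrac{h^2}4\bigl(A'^2-AA''\bigr)\quad\text{on }\mathbb R.\tag{11}$$

**Step 2.** Let $P$ be the $m$th orthogonal polynomial for $w$, with zeros $\xi_i$. Put $\lambda=m(m+b+1)$ and $B=b+2$. Then
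$$z(1-z)P''+(1-Bz)P'+\lambda P=0.\tag{12}$$
Let $S_n=\sum\xi_i^{-n}$ and $U=-P'/P=\sum_{n\ge1}S_nz^{n-1}$. Comparing coefficients in (12) gives
$$S_1=\lambda,\qquad 2S_2=\lambda(\lambda+B),\qquad 3S_3=\lambda^3+\tfrac{3B-1}2\lambda^2+\tfrac{B(B+1)}2\lambda .$$
Put $s=(\lambda+B/2)h$ and $t=3^{-1/3}s$. Then $s+2h\le7/5$, so $t<1$. Moreover $S_1h\le s$, $S_2h^2\le s^2/2$ and $S_3h^3\le t^3$. The last inequality gives $h<\xi_i$ for all $i$, and $S_nh^n\le t^n$ for $n\ge3$. Thus
$$0<hU(h)\le s+\frac{s^2}2+\frac{t^3}{1-t}\le\frac1{1-t}.\tag{13}$$

**Step 3.** Both choices of $\ell$ are positive at the $\xi_i$. By Gaussian quadrature, $\langle A_1,A_2\rangle=\int w\ell A_1A_2$ is an inner product on the polynomials of degree less than $m$. Let $D$ be differentiation on this space, and let $N_\ell$ be its squared Frobenius norm. Applying the quadrature rule to (11) gives
$$\int w\ell\,\Pi\ge\|A\|^2-\tfrac{h^2}4\bigl\langle(D-D^*)A,DA\bigr\rangle .$$
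Since $\operatorname{tr}D^2=0$, the skew operator $D-D^*$ has squared Frobenius norm $2N_\ell$. Its non-zero singular values come in pairs, so $\|D-D^*\|^2\le N_\ell$. Also $\|D\|^2\le N_\ell$. It is therefore enough to show that $h^2N_\ell<4$.

**Step 4.** First take $\ell=1$, with orthonormal Jacobi polynomials $\pi_n$. We use three standard facts [Sz, Chapter IV]: $\pi_n(0)^2=2n+b+1$; $\pi_n'(0)=-n(n+b+1)\pi_n(0)$; and the $\pi_n'$ are orthogonal for the weight $z(1-z)w$. Orthogonality and integration by parts give
$$\int(1-z)w\pi_n'^2=\pi_n'(0)\int(1-z)w\pi_n'=-\pi_n'(0)\pi_n(0),$$
$$\int\bigl(1-z-(b+1)z\bigr)w\pi_n'^2=-2\int z(1-z)w\pi_n'\pi_n''=0 .$$
So $\int w\pi_n'^2=\frac{b+2}{b+1}\,n(n+b+1)(2n+b+1)$. Summing over $n<m$,
$$N_1=\frac{b+2}{2(b+1)}(m-1)m(m+b)(m+b+1).$$
Replacing $b$ by $b+1$ gives $N_{1-z}\le\frac34\lambda^2$. Since $\lambda h<7/5$, this settles the case $\ell=1-z$.

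**Step 5.** Put $\sigma_i=\xi_i(1-\xi_i)$. The Gaussian weights are proportional to $1/(\sigma_iP'(\xi_i)^2)$ [Sz, §15.3]. In the normalized Lagrange basis at the $\xi_i$, the diagonal of $D$ does not depend on $\ell$, and
$$D_{ij}^2=\frac{\ell(\xi_i)}{\ell(\xi_j)}\,\frac{\sigma_j}{\sigma_i(\xi_i-\xi_j)^2}\qquad(i\ne j).$$
Consequently
$$N_{z-h}=N_1+\sum_j\frac{R_j}{\xi_j-h},\qquad R_j=\sum_{i\ne j}\frac{\sigma_j}{\sigma_i(\xi_i-\xi_j)}=\sum_{i\ne j}\Bigl(\frac1{\xi_i-\xi_j}-\frac{1-\xi_j}{\xi_i}+\frac{\xi_j}{1-\xi_i}\Bigr).$$
From (12) we have
$$\sum_{i\ne j}\frac2{\xi_i-\xi_j}=\frac1{\xi_j}-\frac{b+1}{1-\xi_j},\qquad\sum_i\frac1{1-\xi_i}=\frac\lambda{b+1}.$$
Hence $R_j=R(\xi_j)$, where
$$R(z)=\frac3{2z}-\lambda+\frac{b+2}{b+1}\lambda z-\frac{b+3}{2(1-z)} .$$
Write $R(\xi_j)=R(h)+\bigl(R(\xi_j)-R(h)\bigr)$ and sum over $j$. This gives
$$N_{z-h}=R(h)U(h)+\frac{(b+2)\lambda(\lambda-b)}{2(b+1)}-\frac{3\lambda}{2h}-\frac{(b+3)\lambda}{2(b+1)(1-h)}\le R(h)U(h),$$
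because $\lambda h<3/2$. Finally, $\lambda h\le1.4$ and $h\le(1.4-s)/2$ give
$$hR(h)\le1.5-s+2.3h\le3.11-2.15s\le3.5\,(1-t).$$
The last inequality is linear in $s$, and it holds at $s=0$ and $s=1.4$ since $3^{1/3}>1.4422$. Together with (13), we obtain $h^2N_{z-h}\le3.5<4$. ∎

*Proof of Theorem 2.* Suppose that $\mathcal C_p(x)\le b/\Omega$ for some $b\ge0$, and rescale a certificate of this level to $[0,1]$. Then $g=bq-q'\not\equiv0$ is non-negative at the points $x_j/\Omega$. On the other hand, $\int wg\le0$. Indeed, this integral equals $-b\int z(1-z)^{b-1}q$ if $b>0$, and $-q(1)$ if $b=0$. This contradicts Lemma 2 whenever
$$\deg g\le2m-1\qquad\text{and}\qquad 7\Omega\ge5K_2(m+1)(m+b+1).$$

For the first claim take $m=\lfloor p/2\rfloor+1$ and $b=\frac{7\Omega}{5K_2(m+1)}-(m+1)$. The claimed bound is at most $b/\Omega$, and there is nothing to prove if $b<0$. For the second claim take $b=0$, so that $\deg g\le p-1$, and $m=\lceil p/2\rceil$. The third claim follows from $\Omega\ge k/K_1$. ∎

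### 7.4 The proof of Theorem 3

We first pass from certificates to entire functions, and then back.

**Step 1: the lower bound in (a).** Along a subsequence, take admissible meshes whose coefficients $r$ satisfy $pr\to\gamma_0:=\liminf p\,\mathcal C^-_{k,p}$. This limit is finite by Theorem 1. Fix $0<\kappa'\le\kappa$, and discard the oldest nodes so that $\Omega/p^2\to\kappa'$. Certificates $q$ of level $r$ still exist. For an integer $b$ to be fixed below, put
$$v(z)=e^{-rz}q(z)(1-z/\Omega)^b,\qquad\text{normalized by }\max_{[0,\Omega]}v=1 .$$
Then $v(0)=0$, $v\ge0$ on $[0,\Omega]$, and $v'\le0$ at the nodes.

Let $n=p+b$ and $s=r\Omega/2$. Then
$$\frac{n+s}{\sqrt\Omega}\to\sigma:=\frac{1+\gamma_0\kappa'/2}{\sqrt{\kappa'}} .$$
Write $z=\Omega\sin^2(\theta/2)$. The function $v\,e^{i(n\theta+s\sin\theta)}$ is entire in $e^{i\theta}$ and has modulus at most $1$ for real $\theta$. So
$$|v|\le\exp\bigl((n+s)\sinh|\operatorname{Im}\theta|\bigr).$$
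Also $\Omega\cosh(\operatorname{Im}\theta)=|z|+|\Omega-z|$. Hence, for each fixed $H>0$,
$$|v(z)|\le e^{(2\sigma+o(1))\sqrt H}\qquad\text{whenever }|z|+|\Omega-z|\le\Omega+2H.\tag{$*$}$$

For real $x$ with $\delta=\min(x,\Omega-x)\ge4$, the disc $|z-x|\le\sqrt\delta$ satisfies this condition with $H=1$. Cauchy's estimate gives $|v'''(x)|\le6e^{2\sigma+1}\delta^{-3/2}$ for large $p$. Since $v'\le0$ at both ends of each mesh interval, linear interpolation gives $v'(x)\le C\delta^{-3/2}$ for $\delta\ge8K_2$. Here $C$ depends only on $\sigma$ and $K_2$. We can therefore fix $R$, independent of $b$, such that
$$v\le v(R)+\tfrac12\quad\text{on }[R,\Omega-R].$$

By $(*)$ and the Schwarz lemma on $|z-\Omega|\le2R$, we have $v\le2^{-b}e^{(2\sigma+1)\sqrt{2R}}$ on $[\Omega-R,\Omega]$ for large $p$. Fix $b$ so that this bound is less than $1$. Then $\max_{[0,R]}v\ge\frac12$.

By $(*)$ with $H=|z|$, a subsequence of the functions $v$ converges locally uniformly to an entire $Q\not\equiv0$ with $|Q(z)|\le e^{2\sigma\sqrt{|z|}}$. Along a further subsequence, each node converges. The limits satisfy the conditions defining $\tau$, so $\tau\le\sigma$. That is, $\gamma_0\ge2(\tau\sqrt{\kappa'}-1)/\kappa'$. Maximizing over $\kappa'\le\kappa$, and using $\gamma_0\ge0$, gives $\gamma_0\ge\gamma(\kappa)$.

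**Step 2: making the inequalities strict.** Let $\sigma>\tau$. Take a mesh $(x_j)$ and a function $Q$ as in the definition of $\tau$, with type at most $2\sigma-4\varepsilon$ for some $\varepsilon>0$. Bernstein's inequality [B], applied to $Q(z^2)$, gives $Q'(x)=O(x^{-1/2})$. Put
$$E(x)=\int_x^\infty\Bigl(1-\frac{\sin\varepsilon\sqrt t}{\varepsilon\sqrt t}\Bigr)^2\frac{dt}{t^2}.$$
Then $E$ is entire and $E(z^2)$ has type $2\varepsilon$. On $[0,\infty)$ we have $E>0>E'$, with $E\sim1/x$ and $E'\sim-1/x^2$. In particular, $xE'/E$ has a negative supremum on $[1,\infty)$.

Let $\nu$ be the order of the zero of $Q$ at $0$. For small $\delta_1\in(0,\frac12)$, the function $(x-\delta_1)x^{-\nu}QE^2$ is negative at $0$. Its derivative is non-positive at the nodes, as one sees from its logarithmic derivative where $Q>0$, and from the multiple zero where $Q=0$. Add $\delta_2E$ with small $\delta_2>0$. The resulting function $S$ satisfies
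$$S(0)<0,\quad S>0\text{ on }[\tfrac12,\infty),\quad S'(x_j)<0,\quad S\sim\frac{\delta_2}x,\quad S'\sim-\frac{\delta_2}{x^2}.$$
The function $G(z)=S(z^2)$ has type at most $2\sigma$.

**Step 3: a change of variable.** For $1\le A\le2$ put $c(A)=A-1$ and $F_A(z)=1+(A-1)z$. For $A>2$ put $c(A)=A^2/4$ and
$$F_A(z)=\frac{2(1+z)}{1-z+\sqrt{(1-z)^2+16z/A^2}} .$$
The radicand vanishes only on the unit circle, and we take the root equal to $1$ at $z=0$. For $0\le\theta\le\pi$, this second function has boundary values
$$F_A(e^{i\theta})=\tfrac{A^2}2\cos\tfrac\theta2\Bigl(i\sin\tfrac\theta2+\sqrt{4A^{-2}-\sin^2\tfrac\theta2}\Bigr),$$
where the root is either non-negative or a negative multiple of $i$.

In both cases $F_A$ is analytic in the unit disc and continuous on its closure. It has real Taylor coefficients, with $F_A(0)=1$ and $F_A(1)=A$. On the upper unit semicircle, $\operatorname{Re}F_A\ge0$ and $\operatorname{Im}F_A\le c(A)\sin\theta$.

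Now fix $A\ge1$ with $A>\tau\sqrt\kappa$. Choose $\sigma>\tau$, $\kappa_1>\kappa$ and $\varrho<1$ such that $F(z):=F_A(\varrho z)=1+\sum_{n\ge1}a_nz^n$ satisfies $F(1)>\sigma\sqrt{\kappa_1}$. Put
$$\psi(\theta)=\theta+\sum\frac{a_n}n\sin n\theta,\qquad V(\theta)=-\sum\frac{a_n}n\cos n\theta .$$
Both are analytic near the real line. By the maximum principle,
$$\psi'=\operatorname{Re}F(e^{i\theta})>0,\qquad V'=\operatorname{Im}F(e^{i\theta})\le c(A)\sin\theta\qquad(0\le\theta\le\pi).$$

**Step 4: periodization.** Put $L=\kappa_1p^2$, $\lambda=\sqrt L/(2F(1))$ and
$$T(\psi)=\sum_{n\in\mathbb Z}G\bigl(\lambda(\psi+2\pi n)\bigr).$$
By Poisson summation and the Paley–Wiener theorem, $T$ is an even trigonometric polynomial of degree at most $2\sigma\lambda=(1-\varepsilon_1)p$, where $\varepsilon_1>0$. It is bounded on $\mathbb R$ uniformly in $p$.

Regard $v=T(\psi(\theta))$ as a function of $x=L\sin^2(\theta/2)\in[0,L]$. Below, $c_0$ denotes positive constants independent of $p$, and $p$ is large.

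For bounded $x$ we have $\lambda\psi\to\sqrt x$, and the terms with $n\ne0$ tend to $0$. Thus $v(0)\to S(0)$, and $v'(x_j)\to S'(x_j)$ for each $j$. For $1\le x\le L$ all terms are positive, and the term $n=0$ gives $v\ge c_0/L$.

Fix $\kappa_2\in(\kappa,\kappa_1)$. For $x\le\kappa_2p^2$, the value $\psi$ stays away from $\pi$. Therefore
$$\sum_n(\psi+2\pi n)^{-3}=\frac{\cos(\psi/2)}{8\sin^3(\psi/2)}\ge c_0\sum_n|\psi+2\pi n|^{-3}.$$
Since $G'(z)\sim-2\delta_2z^{-3}$ as $z\to\pm\infty$, there is an $R$ independent of $p$ such that $T'(\psi)\le-c_0/L$ for $R\le x\le\kappa_2p^2$. On that interval, $v'(x)\le-c_0/L^2$.

Form an admissible $k$-step mesh by following $(x_j)$ up to its first node beyond $R$, and continuing with gaps $1/K_1$. Its length is $(\kappa+o(1))p^2$. We have shown that $v(0)\le-c_0$, and that $v\ge c_0/L$ and $v'\le-c_0/L^2$ at all its nodes.

**Step 5: the upper bound in (a).** Both $v$ and $V$ are analytic in $t=\cos\theta$ on a fixed neighborhood of $[-1,1]$. Let $t_i=\cos\theta_i$, where $\psi(\theta_i)=i\pi/p$ for $0\le i\le p$. Let $q$ be the real polynomial of degree at most $p$ that interpolates $ve^{pV}$ at these points. Put $W=2^pe^{-pV}\prod_i(t-t_i)$.

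For $\operatorname{Im}\theta>0$ and real $\phi$,
$$\log|\cos\theta-\cos\phi|=\operatorname{Im}\theta-\log2-2\operatorname{Re}\sum_{n\ge1}\frac{e^{in\theta}\cos n\phi}n .$$
Integrate this against $\psi'(\phi)\,d\phi/\pi$ over $[0,\pi]$ and compare with Riemann sums. We get $p^{-1}\log|W|\to\operatorname{Im}\psi$, uniformly on each sufficiently thin ellipse $\operatorname{Im}\theta=\text{const}>0$.

Fix such an ellipse $\mathcal E$ on which $\operatorname{Im}\psi>0$. On it, $|v|\le Ce^{(1-\varepsilon_1)p\operatorname{Im}\psi}$, by the bound on the degree of $T$. Hermite's remainder formula reads
$$v(t)-q(t)e^{-pV(t)}=\frac1{2\pi i}\oint_{\mathcal E}\frac{W(t)\,v(\zeta)}{W(\zeta)(\zeta-t)}\,d\zeta .$$
For $t$ on or inside a thinner ellipse $\mathcal E'$, the right side is at most
$$\exp\Bigl(p\bigl(\max_{\mathcal E'}\operatorname{Im}\psi-\varepsilon_1\min_{\mathcal E}\operatorname{Im}\psi+o(1)\bigr)\Bigr).$$
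This is exponentially small in $p$ once $\mathcal E'$ is thin enough. By Cauchy's estimate, so is the derivative of the error on $[-1,1]$.

View $q$ as a polynomial in $x$. By Step 4, $q(0)<0$, and at the nodes $q>0$ and $(qe^{-pV})'<0$. Since $dV/dx\le2c(A)/L$, the polynomial $q$ satisfies (10) with $d_j=1$ for every $s>2c(A)p/L$. The mesh therefore has
$$p\,\mathcal C_p(x)\le2c(A)/\kappa_1 .$$
If $\tau\sqrt\kappa\ge1$, let $A\downarrow\tau\sqrt\kappa$ to get $\limsup p\,\mathcal C^-_{k,p}\le\gamma(\kappa)$. If $\tau\sqrt\kappa<1$, take $A=1$; the mesh then has $\mathcal C_p(x)=0$. This proves (a).

These meshes with zero coefficient have length $(\kappa+o(1))p^2$. So Theorem 2 forces $\kappa\ge5K_2/28$ whenever $\tau\sqrt\kappa<1$, which is the lower bound in (c). Together with Step 1, they also prove (b), because adding nodes cannot decrease $\mathcal C_p$.

**Step 6: the upper bounds in (c).** We use the formula [Wa, §13.53]
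$$\text{p.v.}\int_0^\infty\frac{J_\nu(\mu\sqrt t)^2}{t-a}\,dt=-\pi J_\nu(\mu\sqrt a)\,Y_\nu(\mu\sqrt a)\qquad(a,\mu>0).$$
For $\nu\in\{0,2\}$ put
$$Q_\nu(x)=\int_x^\infty\frac{J_\nu(\mathrm j_\nu\sqrt t)^2}{t-1}\,dt .$$
This function is entire and has a zero of order $\nu+1$ at $0$. It increases on $(-\infty,1]$ and then decreases to $0$. Hence $\frac x{x-1}Q_2\bigl((x-1)/K_2\bigr)$ satisfies the conditions defining $\tau$ on any admissible mesh with $x_2=1+K_2$. This gives $\tau^2\le\mathrm j_2^2/K_2$.

Next let $J(t)=J_0(\mathrm j_0\sqrt t)$, whose first zeros are $t_1=1$ and $t_2=5.26\ldots$, and put
$$\Phi(t)=\frac{J(t)^2(t-a)}{(t-1)^2}\Bigl(1-\frac\varepsilon{(t-t_2)^2}\Bigr),\qquad I_i=\int_0^\infty\frac{J(t)^2}{(t-t_i)^2}\,dt>0 .$$
The integrals of $J^2/(t-t_i)$ vanish, so partial fractions give
$$\int_0^\infty\Phi=(1-a)I_1-\varepsilon\,\frac{(1-a)I_1+(t_2-a)I_2}{(t_2-1)^2}.$$
For small $\varepsilon>0$ this is zero at some $a<1$, and $a\to1$ as $\varepsilon\to0$.

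Put $Q(x)=\int_{ax}^\infty\Phi$. Since $t_2$ is not an integer, $Q'(j)\le0$ for all integers $j\ge1$ when $\varepsilon$ is small. The function $Q$ increases from $0$ on $[0,1]$, decreases to $0$ on $[6,\infty)$, and is close to $Q_0>0$ on $[1,6]$. So $Q\ge0$ on $[0,\infty)$. The uniform mesh is admissible, and therefore $\tau\le\mathrm j_0\sqrt a<\mathrm j_0$. ∎

### 7.5 The proof of Theorem 4

Let $\varphi:\mathbb R\to\mathbb R$ be piecewise linear with $\varphi(y_j)=x_j$ for $0\le j\le k$, continued linearly at both ends. Its slope on $[y_{j-1},y_j]$ is $s_j=\omega_j(x)/\omega_j(y)$. So $\varphi$ is increasing and convex, and $s_j$ is a subgradient at $y_j$.

Let $q$ be a certificate for the mesh $x$, with $d_j=\omega_j(x)$, of level $r=\widehat{\mathcal C}_p(x)$. Form $\tilde q$ by keeping the leading coefficient and replacing each root $a+ib$ by $\tilde a+ib/s$. Here $\tilde a=\varphi^{-1}(a)$, and $s$ is the right derivative of $\varphi$ at $\tilde a$. Then $\tilde q$ is real, and $\tilde q(z)$ has the sign of $q(\varphi(z))$. If $q(x_j)=0$, then $\tilde q'(y_j)$ has the sign of $q'(x_j)$, so it is non-positive.

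Suppose now that $q(x_j)>0$. For a given root put $X=x_j-a$ and $Y=y_j-\tilde a$. We claim that
$$s_j\,\frac X{X^2+b^2}\ge\frac Y{Y^2+b^2/s^2}.\tag{14}$$
Both sides vanish if $Y=0$. Otherwise let $t=X/Y$, so that the left side equals
$$\frac{s_j}t\cdot\frac Y{Y^2+b^2/t^2}.$$
By convexity, $s\le t\le s_j$ if $Y>0$, and $s_j\le t\le s$ if $Y<0$. In both cases (14) follows.

Summing (14) over the roots gives
$$\omega_j(y)\frac{\tilde q'(y_j)}{\tilde q(y_j)}\le\omega_j(x)\frac{q'(x_j)}{q(x_j)}\le r .$$
So $\tilde q$ is a certificate of level $r$ for the mesh $y$, and Lemma 1 completes the proof. ∎

## 8 The proof of Theorem 5

**Step 1.** By Theorem 4, $\Gamma$ is non-increasing. Let $\eta'\downarrow\eta$, and take normalized certificates of level $\Gamma(\eta')$ for the corresponding geometric meshes. A subsequence converges to a certificate of level $\lim\Gamma(\eta')$ for the mesh with ratio $\eta$. So $\Gamma(\eta)\le\lim\Gamma(\eta')$, and $\Gamma$ is right-continuous. In particular, $c_n$ increases to $\Gamma(\eta)$.

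**Step 2.** Fix $n\ge k$ and put $\bar\eta=\eta_{\max(n-k,1)}$. By (8), $h_i\le\bar\eta h_{i-1}$ for $n-k+2\le i\le n$. This says that $\omega_j\bar\eta^{\,j-1}$ is non-decreasing in $j$. Theorem 4 gives $\widehat{\mathcal C}_p(x)\ge\Gamma(\bar\eta)=c_n$, so (9) is solvable. Moreover,
$$h_{n-j+1}\le c_{n-j+1}h_{\rm FE}(u_{n-j})\le c_nh_{\rm FE}(u_{n-j}),$$
which is (5). This proves (a).

**Step 3.** The bound $h_n\le\Gamma(\eta)\mu^+$ is immediate from (8). For $n\ge N\ge2$ we have $h_n\ge\min(\eta_nh_{n-1},c_N\mu^-)$. Since $\prod\eta_n=\infty$, the step size eventually reaches $c_N\mu^-$, and it never falls below that value afterwards. Letting $N\to\infty$ proves (b). ∎
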